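\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The threshold for positivity of $\alpha$-permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

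\begin{abstract}
Br\"and\'en determined the numbers $\alpha$ for which the $\alpha$-permanent is nonnegative on positive semidefinite matrices of all sizes. We consider matrices of a fixed size $n$, and prove that the $\alpha$-permanent is nonnegative whenever $\alpha\geq C(n\log n)^{1/3}$. The earlier sufficient conditions were linear in $n$. We also construct explicit matrices of size $O(\alpha^3)$ with negative $\alpha$-permanent, for $\alpha$ large and bounded away from the integers (half-integers in the real case). Hence the exponent $1/3$ is best possible. Whether the logarithm is needed is left open.
\end{abstract}

\maketitle

\section{The problem of Shirai and Takahashi for matrices of a given size}

The $\alpha$-\emph{permanent} of Vere-Jones \cite{VJ} is defined, for an $n\times n$ matrix $A=(a_{ij})$, by
$$
\per_\alpha(A)=\sum_{\sigma\in\mathfrak S_n}\alpha^{c(\sigma)}\prod_{i=1}^n a_{i\sigma(i)},
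$$
where $c(\sigma)$ counts the cycles of $\sigma$. Let $\KK$ be $\RR$ or $\CC$, and set $b=1/2$ or $b=1$ accordingly. In connection with point processes, Shirai and Takahashi \cite{ShT,Sh} conjectured that $\per_\alpha(A)\geq0$ for all $\alpha\geq b$ and all positive semidefinite $A$ over $\KK$. Br\"and\'en disproved this, using a theorem of Scott and Sokal \cite{SS}.

\begin{theorem}[Br\"and\'en, \cite{Br}]\label{branden}
Let $\alpha>0$. Then $\per_\alpha(A)\geq 0$ for all positive semidefinite matrices $A$ over $\KK$ if and only if $\alpha\in b\NN$.
\end{theorem}

The proof in \cite{Br} exhibits no matrix, and gives no bound on its size. This leaves the following problem.

\begin{problem}
Given $n$, for which $\alpha>0$ is $\per_\alpha$ nonnegative on the positive semidefinite $n\times n$ matrices over $\KK$? In particular, how large is the supremum $\alpha_\KK(n)$ of the $\alpha$ for which it is not?
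\end{problem}

Shirai \cite{Sh} proved that $\alpha_\KK(n)\leq b(n-1)$. Frenkel \cite{Fr} strengthened this to inequalities of Lieb type in the same range, and proved that $\alpha_\CC(5)\leq1$. Theorem~\ref{branden} says that $\alpha_\KK(n)\to\infty$. We know of no sublinear upper bound, and of no lower bound on the rate of growth, in the literature. Throughout, $c$ and $C$ denote positive absolute constants.

\begin{theorem}\label{main}
Let $n\geq3$ and $\alpha>0$.
\begin{enumerate}
\item If $\alpha\geq C(n\log n)^{1/3}$, then $\per_\alpha(A)\geq0$ for every hermitian positive semidefinite $n\times n$ matrix $A$.
\item Suppose that the distance $\Delta$ from $\alpha$ to $b\mathbb Z$ is positive, and that
$$
n\geq C(1+\alpha)^2\bigl(1+\alpha+\log(1/\Delta)\bigr).
$$
Then there is an explicit positive semidefinite $n\times n$ matrix $A$ over $\KK$ with $\per_\alpha(A)<0$.
\end{enumerate}
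\end{theorem}

\begin{corollary}\label{cor}
For $n\geq3$ and both fields,
$$
c\,n^{1/3}\leq\alpha_\KK(n)\leq C(n\log n)^{1/3}.
$$
\end{corollary}

\begin{proof}
For large $n$ apply Theorem~\ref{main}, with $\Delta=b/2$ in (2). For bounded $n$, note that $\per_\alpha(A\oplus1)=\alpha\per_\alpha(A)$, and that the $3\times3$ correlation matrix with off-diagonal entries $-1/2$ has $\alpha$-permanent $\alpha(\alpha+1)(\alpha-1/4)$.
\end{proof}

We expect $n^{1/3}$ to be the true order, but we have not been able to remove the logarithm. Part (2) is proved in Section~\ref{frames}, and part (1) in Sections~\ref{tubes} and~\ref{gauss}. Both proofs start from the following case of the master theorem for $\alpha$-permanents.

\begin{theorem}[Vere-Jones, \cite{VJ}]\label{master}
Let $A=(v_i^*v_j)$, where $v_1,\ldots,v_n\in\CC^m$, and let $\partial_j$ denote differentiation of a function of an $m\times m$ matrix $Z$ in the direction $V_j=v_jv_j^*$. Then
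$$
\per_\alpha(A)=(-\partial_1)\cdots(-\partial_n)\det(Z)^{-\alpha}\big|_{Z=I}.
$$
\end{theorem}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Frobenius norms. We write $\preceq$ for the semidefinite order, and $\re Z=(Z+Z^*)/2$.

\section{Tight frames and negative $\alpha$-permanents}\label{frames}

Let $m\geq2$, choose $r$ with $2m<2^r\leq4m$, and put $q=4^r$. Dual BCH codes provide an explicit list of $q$ vectors $\sigma\in\{\pm1\}^{2m}$ such that, for a uniformly chosen member, any four coordinates are independent and unbiased; see \cite{ABI}. To each $\sigma$ associate $w\in\KK^m$, where $w_i=\sigma_i$ if $\KK=\RR$, and $w_i=(\sigma_i+\sqrt{-1}\,\sigma_{m+i})/\sqrt2$ if $\KK=\CC$.

Let $v_1,\ldots,v_n$ consist of the $q$ vectors $w/\sqrt m$ and the $m$ standard basis vectors, each repeated $N$ times. Thus $n=N(q+m)$. Families of this shape are familiar from the construction of $2$-designs \cite{RS}. Put
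$$
F(X)=\prod_{j=1}^n v_j^*Xv_j\quad\text{and}\quad\epsilon=\frac mq\in\Bigl[\frac1{16m},\frac1{4m}\Bigr].
$$

\begin{lemma}\label{gain}
Let $X\succeq0$ be a matrix over $\KK$ with $F(X)>0$, and let $u\in\KK^m$ be a unit vector. Then
$$
\frac d{ds}\log F(X+suu^*)\Big|_{s=0}\geq\frac{(1+\epsilon)n}{\tr X+2u^*Xu}.
$$
\end{lemma}

\begin{proof}
The average of $ww^*$ is $I$. The average of $|w^*u|^2\,w^*Xw$ is $\tr X+b^{-1}(u^*Xu-\sum_i|u_i|^2X_{ii})$. Since $q\geq m^2$, it follows that
$$
\sum_j|v_j^*u|^2=\frac nm,\qquad\sum_j|v_j^*u|^2\,v_j^*Xv_j\leq\frac{Nq}{m^2}(\tr X+2u^*Xu).
$$
The derivative equals $\sum_j|v_j^*u|^2/v_j^*Xv_j$. Now use the Cauchy--Schwarz inequality and $n/(Nq)=1+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Write $\alpha=(m-1)b-\eta$ with $0<\eta<b$, so that $\Delta=\min(\eta,b-\eta)$ and $2\leq m\leq2\alpha+2$. Let $A$ be the Gram matrix of the vectors above. We show that $\per_\alpha(A)<0$ as soon as $n\geq Cm^2(m+\log(1/\Delta))$. This suffices, since $q+m\leq17m^2$ and $A$ may be padded with an identity block.

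Recall the Bartlett decomposition of a Wishart matrix. Let $T$ be a lower triangular $m\times m$ matrix with independent entries, where $t_{ii}^2$ has the gamma distribution of shape $\beta-(i-1)b$, and the entries below the diagonal have density proportional to $e^{-|t|^2}$ on $\KK$. If $\beta>(m-1)b$, then $\EE\,e^{-\tr STT^*}=\det(I+S)^{-\beta}$; see \cite[Chapter VII]{FK}. Hence $\per_\beta(A)=\EE F(TT^*)$ by Theorem~\ref{master}.

Write $TT^*=Y+t_{mm}^2E$, where $E$ is the $(m,m)$ matrix unit. Write also $F(Y+sE)=\sum_lF_l(Y)s^l$, where $F_l(Y)\geq0$. The law of $Y$ is defined for all $\beta>(m-2)b$, and its moments are analytic in $\beta$. Continuing to $\beta=\alpha$ gives
$$
\per_\alpha(A)=\sum_{l=0}^n(-\eta)(1-\eta)\cdots(l-1-\eta)\,\EE F_l(Y).
$$
For $l\geq1$ the coefficient is negative, with absolute value at least $\Delta^2l!/n^2$. Therefore
\begin{equation}\label{neg}
\per_\alpha(A)\leq2\,\EE F(Y)-\frac{\Delta^2}{n^2}\,\EE\int_0^\infty F(Y+sE)e^{-s}\,ds.
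\end{equation}
Rotating the vectors does not change $A$. So \eqref{neg} also holds with $F$ replaced by its average $\bar F$ over all orthogonal (unitary) conjugations.

Let $\mathcal A$ be the event that $\tr Y\leq(1+\epsilon/6)n$ and $Y_{mm}\leq\epsilon n/12$. On $\mathcal A$, Lemma~\ref{gain} applied to each rotated family gives $\bar F(Y+sE)\geq e^{(1+\epsilon/3)s}\bar F(Y)$ for $0\leq s\leq\epsilon n/18$. Hence
\begin{equation}\label{neg2}
\int_0^\infty\bar F(Y+sE)e^{-s}\,ds\geq\bigl(e^{\epsilon^2n/54}-1\bigr)\bar F(Y)\quad\text{on }\mathcal A.
\end{equation}

We estimate the probability of $\mathcal A$ when the law of $Y$ is reweighted by $\bar F(Y)/\EE\bar F(Y)$. Under this law $\tr Y$ has the gamma distribution of shape $n+m\alpha+\eta\leq n+m^2$. By Chebyshev's inequality, the first condition holds with probability at least $1/2$ when $n\geq Cm^3$.

Next write $Y=Q\diag(\lambda_1,\ldots,\lambda_{m-1},0)Q^*$ with $Q$ orthogonal (unitary), and put $\omega_i=|Q_{mi}|^2$. For $\beta=(m-1)b$ the law of $Y$ is invariant under conjugation. Relative to that law, the law for $\beta=\alpha$ has density proportional to
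$$
\prod_{i<m}t_{ii}^{-2\eta}=(\lambda_1\cdots\lambda_{m-1}\omega_m)^{-\eta}.
$$
As $\bar F(Y)$ depends only on $\lambda$, the conditional law of $\omega$ given $\lambda$ is Dirichlet with parameters $(b,\ldots,b,b-\eta)$. Let $c_1=1/2000$. Since the beta function satisfies $B((m-1)b,b-\eta)\leq4/\Delta$, we have $1-\omega_m\leq c_1$ with conditional probability at least $c_1^m\Delta/(4m)$. Given such a value of $\omega_m$, Markov's inequality shows that
$$
Y_{mm}=\sum_{i<m}\lambda_i\omega_i\leq\frac{4c_1}m\tr Y
$$
with probability at least $1/2$. Together with the first condition, this implies the second. Thus $\mathcal A$ has probability at least $c^m\Delta$, and \eqref{neg} and \eqref{neg2} give
$$
\per_\alpha(A)\leq\Bigl(2-c^m\Delta^3n^{-2}\bigl(e^{\epsilon^2n/54}-1\bigr)\Bigr)\EE\bar F(Y).
$$
The right-hand side is negative once $\epsilon^2n\geq C(m+\log(1/\Delta))$.
\end{proof}

\begin{remark}
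As $\alpha$ tends to a fixed positive $\alpha_0\in b\NN$, the order $\log(1/\Delta)$ in Theorem~\ref{main}~(2) is sharp. Indeed, for every $A\succeq0$ there is a diagonal $D\succeq A$ with $\per(A)\geq c^n\det D$ \cite{AGOS}. If $A$ has positive diagonal, we may rescale so that $D=I$. Then $\per_{\alpha_0}(A)\geq2^{-n}\per(A)\geq(c/2)^n$ by \cite{Fr}. On the other hand, Theorem~\ref{master} and Cauchy's estimate give $|\per_z(A)|\leq2^{n(1+|z|)}$ for $z\in\CC$. So $\per_\alpha(A)>0$ in an interval around $\alpha_0$ of length $e^{-O(n)}$.
\end{remark}

\section{Fractional powers of the determinant on tubes}\label{tubes}

We turn to Theorem~\ref{main}~(1). By Theorem~\ref{branden} we may assume that $\alpha=k+\theta$, where $k\in\NN$ and $0<\theta<1$. By scaling, we may assume that $A$ is the Gram matrix of unit vectors $v_1,\ldots,v_n$ spanning $\CC^m$.

The plan is to write $\det(Z)^{-k}$ as a Gaussian integral, and to treat $\det(Z)^{-\theta}$ by complex analysis. In this section we show that the resulting integrand is positive on an explicit convex set, and we bound it elsewhere. In Section~\ref{gauss} we show that this set carries most of the integral.

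Fix the parameters
$$
p=\lceil8\log n\rceil,\qquad\delta=100/k,\qquad\varepsilon=320p\delta,\qquad\gamma=4\cdot10^4\varepsilon.
$$
By taking $C$ large in Theorem~\ref{main}~(1), we may assume that $\gamma$, $n\delta^3$ and $\gamma n\delta/k$ are smaller than any given absolute constant. Put
$$
P=\sum_jV_j,\qquad\Gamma=\gamma P(P+kI)^{-1},\qquad Z_0=I+\Gamma.
$$
For $d\in\RR_{++}^n=(0,\infty)^n$, let $M=M(d)=\sum_jd_jV_j$ and $\Lambda=\Lambda(d)=Z_0-M$. For $t\geq1$ let
$$
\cC_t=\{d\in\RR_{++}^n:\Lambda\succeq t\varepsilon Z_0\text{ and }d_j\,v_j^*\Lambda^{-1}v_j\leq\delta/t\text{ for all }j\}.
$$
The second condition says that $\delta\Lambda\succeq td_jV_j$. Hence $\cC_t$ is convex, bounded, and closed under decreasing coordinates.

\begin{lemma}\label{sets}
We have $(1-4\delta)^{-1}\cC_3\subseteq\cC_2\subseteq\operatorname{int}\cC_1$. If $d\in\cC_1$, then $100\varepsilon M\preceq\Gamma$ and $\tr\Gamma\Lambda^{-1}\leq2\gamma n\delta$.
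\end{lemma}

\begin{proof}
If $d\in\cC_3$ and $d'=d/(1-4\delta)$, then $\Lambda(d')\succeq\Lambda(d)-\frac\varepsilon2Z_0\succeq\frac56\Lambda(d)$. This gives the first inclusion, and the second is clear.

If $d\in\cC_1$, then $M\preceq2I$ and $d_j\leq2\delta$, so that $M\preceq200P/k$. Averaging the inverted inequalities gives $M^{-1}\succeq(I+kP^{-1})/400$, which is the bound on $M$. Finally $\Gamma\preceq\gamma Z_0$, so
$$
\tr\Gamma\Lambda^{-1}\leq\tr\Gamma Z_0^{-1}+\gamma\tr Z_0(\Lambda^{-1}-Z_0^{-1})\leq\gamma n/k+\gamma\tr M\Lambda^{-1}\leq2\gamma n\delta.\qedhere
$$
\end{proof}

It follows that the open set
$$
\Omega=\{Z:\re Z\succ0,\ \tr\Gamma(\re Z)^{-1}<k/200\}
$$
contains the tube $\{\re Z\succ\Lambda(d)/4\}$ for each $d\in\cC_1$. For $g$ holomorphic on $\Omega$ and $y\in\RR^n$, define
$$
H_g(y)=\prod_{j=1}^n(y_j-\partial_j)\bigl(g(Z)\det(Z)^{-\theta}\bigr)\Big|_{Z=Z_0},
$$
and write $H$ for the case $g\equiv1$.

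To \emph{normalize at} $d\in\cC_1$ means to replace $Z$ by $\Lambda^{-1/2}Z\Lambda^{-1/2}$, $V_j$ by $U_j=d_j\Lambda^{-1/2}V_j\Lambda^{-1/2}$, and $y_j$ by $d_jy_j$. This multiplies all the $H_g$ by the same positive constant. Afterwards $\partial_j$ is the derivative in the direction of the rank one matrix $U_j$. With $M_S=\sum_{j\in S}U_j$, we then have
\begin{equation}\label{normal}
\|U_j\|\leq\delta,\qquad\|M_{[n]}\|\leq1/\varepsilon,\qquad Z_0=I+M_{[n]}.
\end{equation}

\begin{lemma}\label{pick}
Let $\varphi$ be holomorphic on the half-plane $\re z>-s$, or on the disc $|z|<2s$, with values in a closed convex subset $\mathcal K$ of a finite-dimensional complex space. Then $\varphi(0)-\rho\varphi'(0)\in\mathcal K$ whenever $|\rho|\leq s$.
\end{lemma}

\begin{proof}
Since $\mathcal K$ is an intersection of real half-spaces, we may assume that $\varphi$ is scalar and $\mathcal K=\{\re z\geq0\}$. For both domains, the Schwarz--Pick lemma gives $|\varphi'(0)|\leq\re\varphi(0)/s$.
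\end{proof}

The next lemma is modelled on the barrier argument of Marcus, Spielman and Srivastava \cite{MSS}; see \cite{LR} for positive integer powers of the determinant. Lemma~\ref{pick} takes the place of real stability. For $S\subseteq[n]$ let
$$
f_S=\prod_{j\in S}(1-\partial_j)\det(Z)^{-\theta},
$$
and define the matrix $\Sigma_S(Z)$ by $\partial_B\log f_S=-\tr\Sigma_SB$ for all directions $B$.

\begin{lemma}\label{tube}
On the tube $\re Z\succ M_S$ the function $f_S$ has no zeros, and $\re\Sigma_S\succeq0$. Moreover $\|\Sigma_S(Z)\|\leq1/s$ if $\re Z\succeq M_S+sI$ with $s>0$.
\end{lemma}

\begin{proof}
This holds for $\Sigma_\emptyset=\theta Z^{-1}$. Assume it for $S$, and let $j\notin S$. Then
\begin{equation}\label{step}
f_{S\cup j}=f_S/\rho,\qquad\text{where }\rho=(1+\tr\Sigma_SU_j)^{-1}\text{ and }|\rho|\leq1.
\end{equation}
By the symmetry of second derivatives, $\Sigma_{S\cup j}=\Sigma_S-\rho\,\partial_j\Sigma_S$. Now apply Lemma~\ref{pick} to $z\mapsto\Sigma_S(Z+zU_j)$ on $\re z>-1$.
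\end{proof}

Let $\cG=\{y\in\RR^n_{++}:1/y\in\cC_1\}$, where the reciprocal is taken coordinatewise. This set is convex.

\begin{lemma}\label{concave}
On $\cG$ we have
$$
H(y)\geq\det(Z_0)^{-\theta}\prod_jy_j\quad\text{and}\quad1-\delta\leq y_j\frac{\partial\log H}{\partial y_j}\leq1,
$$
and the matrix $(y_iy_j\,\partial^2\log H/\partial y_i\partial y_j)$ has its eigenvalues in $[-3/2,-1/2]$.
\end{lemma}

\begin{proof}
Normalize at $1/y$. Then $H=f_{[n]}(Z_0)$ and $\partial H/\partial y_j=f_{[n]\setminus j}(Z_0)$. At $Z_0$ the numbers $\tr\Sigma_SU_j$ lie in $[0,\delta]$, so the first two claims follow from \eqref{step}.

On the ball $\|Z-Z_0\|\leq1/2$ we have $\|\Sigma_S\|\leq2$ for all $S$. Let $i\neq j$ and $S=[n]\setminus\{i,j\}$, and put $\ell=\log f_S$ and
$$
r=f_{[n]}/f_S=(1-\partial_i\ell)(1-\partial_j\ell)+\partial_i\partial_j\ell.
$$
By \eqref{step}, $\log r=O(\delta)$ on the ball. Cauchy's estimates give $\partial_i\partial_j\ell=O(\delta^2)$ and $\partial_i\partial_j\log r=O(\delta^3)$ at $Z_0$. Hence
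$$
\frac{\partial^2\log H}{\partial y_i\partial y_j}=\frac1r-\frac{(1-\partial_i\ell)(1-\partial_j\ell)}{r^2}=\frac{\partial_i\partial_j\ell}{r^2}=\partial_i\partial_j\log f_{[n]}+O(\delta^3).
$$
The diagonal entries of the Hessian are $-1+O(\delta)$, since $H$ is affine in each variable.

At $Z_0$, the map $B\mapsto\partial_B\Sigma_{[n]}$ on hermitian matrices is self-adjoint for the trace inner product. It also satisfies $\|\partial_B\Sigma_{[n]}\|\leq4\|B\|$, so its eigenvalues lie in $[-4,4]$. Thus the matrix $(\partial_i\partial_j\log f_{[n]})$ has norm at most
$$
4\|(\tr U_iU_j)\|\leq4\max_i\tr U_iM_{[n]}\leq4\delta/\varepsilon<1/4.
$$
The Hessian of $\log H$ is therefore within $1/4+O(\delta+n\delta^3)\leq1/2$ of $-I$.
\end{proof}

Outside $\cG$ the sign of $H$ is unknown, and we need an upper bound. We obtain it with a trace exponential weight, as in matrix Chernoff bounds.

\begin{lemma}\label{growth}
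Let $|g|\leq1$ on $\Omega$. If $d\in\cC_1$ and $0\leq y\leq1/d$, then
$$
|H_g(y)|\leq H(1/d)\exp\Bigl(1-(1-4\delta)\sum_j(1-d_jy_j)\Bigr).
$$
\end{lemma}

\begin{proof}
Put $\tau_j=1-d_jy_j\in[0,1]$, and normalize at $d$. On the tube $\mathcal T_i=\{\re Z\succ M_{[i]}+I/4\}$ define
$$
g_i=f_{[i]}^{-1}\prod_{j\leq i}(1-\tau_j-\partial_j)\bigl(g\det(Z)^{-\theta}\bigr).
$$
Then $g_0=g$ and $g_n(Z_0)=H_g(y)/H(1/d)$. Moreover
$$
g_i=(1-\rho\tau_i)g_{i-1}-\rho\,\partial_ig_{i-1},
$$
with $\rho$ as in \eqref{step}. Here $|\rho|\leq1$ and $|\rho-1|\leq4\delta$, by Lemma~\ref{tube}. The half-plane case of Lemma~\ref{pick} gives the crude bound $|g_i|\leq2^i$ on $\mathcal T_i$.

Let $\Psi(B)=\tr\exp(p(\frac34I-B))$ and $\eta=40p\delta=\varepsilon/8$. We prove by induction that on $\mathcal T_i$,
\begin{equation}\label{weight}
\log|g_i(Z)|\leq\Psi\bigl(\re Z-(1+\eta)M_{[i]}\bigr)-(1-4\delta)\sum_{j\leq i}\tau_j.
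\end{equation}
The case $i=0$ is clear. If $\re Z-M_{[i]}$ has an eigenvalue at most $1/2$, then the $\Psi$-term is at least $e^{p/4}\geq2n$, and the crude bound suffices.

Otherwise $Z+zU_i\in\mathcal T_{i-1}$ for $|z|\leq6$. Put
$$
\psi(x)=\Psi\bigl(\re Z-(1+\eta)M_{[i-1]}+xU_i\bigr),\qquad\sigma=-\psi'(0)\geq0.
$$
For hermitian $B$ and $0\leq s\leq1$, H\"older's inequality gives $(u^*e^{sB}u)(u^*e^{(1-s)B}u)\leq\|u\|^2u^*e^Bu$. Hence $0\leq\psi''\leq p\delta|\psi'|$, and so $\psi(x)\leq\psi(0)-\sigma x+36p\delta\sigma$ for $|x|\leq6$. By the induction hypothesis, $\varphi(z)=g_{i-1}(Z+zU_i)e^{\sigma z}$ is bounded on $|z|\leq6$ by
$$
G=\exp\Bigl(\psi(0)+36p\delta\sigma-(1-4\delta)\sum_{j<i}\tau_j\Bigr).
$$
Now $g_i(Z)=a\varphi(0)-\rho\varphi'(0)$, where $a=1+\rho(\sigma-\tau_i)$. If $|a|\geq1/3$, the disc case of Lemma~\ref{pick} bounds this by $|a|G$. By convexity in $a$, it is bounded by $G/3$ if $|a|<1/3$. Since $|a|\leq1+\sigma-\tau_i+4\delta(\sigma+\tau_i)$ and $1/3<e^{-1}$,
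$$
\max(|a|,1/3)\leq\exp\bigl((1+4\delta)\sigma-(1-4\delta)\tau_i\bigr).
$$
As $\psi(0)+(1+\eta)\sigma\leq\psi(-1-\eta)$ by convexity, \eqref{weight} follows.

Finally, for $i=n$ and $Z=Z_0$, the $\Psi$-term is at most $me^{-p/8}\leq1$ by \eqref{normal}.
\end{proof}

These bounds combine into a single concave majorant.

\begin{lemma}\label{envelope}
There is a concave function $L$ on $\RR^n$, with Lipschitz gradient $d(y)=\nabla L(y)\in\cC_3$, such that:
\begin{enumerate}
\item $d_j(y)y_j\leq1$ for all $j$, and $-\nabla^2L\preceq2\diag(d_j(y)^2)$ almost everywhere;
\item if $d(y)\in\operatorname{int}\cC_3$, then $H(y)=e^{L(y)}$;
\item if $y\geq0$ and $|g|\leq1$ on $\Omega$, then $|H_g(y)|\leq e^{1+L(y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\in\cC_3$ let
$$
W(d)=\max_{x\in\cG}\bigl(\log H(x)-\langle d,x\rangle\bigr).
$$
The box $(1-\delta)/d\leq x\leq1/d$ lies in the interior of $\cG$, by Lemma~\ref{sets}. By the gradient bounds in Lemma~\ref{concave}, the maximum over this box occurs at a critical point $x(d)$. By concavity, this is the maximum over $\cG$. Hence $W$ is smooth, with $\nabla W=-x(d)$ and
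$$
\nabla^2W=(-\nabla^2\log H)^{-1}\succeq\tfrac12\diag(d_j^{-2}).
$$
Also $W(d)\geq\log H(1/d)-n$, which tends to infinity when a coordinate of $d$ tends to $0$. Define
$$
L(y)=\min_{d\in\cC_3}\bigl(\langle d,y\rangle+W(d)\bigr).
$$
Since $W$ is strongly convex, the minimizer $d(y)$ is unique, Lipschitz in $y$, and equal to $\nabla L(y)$.

The coordinates of $d(y)$ may be decreased within $\cC_3$, so $y\leq x(d(y))\leq1/d(y)$. The optimality conditions at two points give
$$
\langle\nabla W(d(y))-\nabla W(d(y'))+y-y',\,d(y)-d(y')\rangle\leq0.
$$
Thus $J=-\nabla^2L$, where it exists, satisfies $J(\nabla^2W)J\preceq J$, and so $J\preceq(\nabla^2W)^{-1}$. This proves (1). If $d(y)$ is an interior point, then $y=x(d(y))$, which proves (2).

For (3), let $d'$ minimize $\sum_j(d_jy_j-\log d_j)$ over $(1-4\delta)^{-1}\cC_3\subseteq\cC_1$, and put $z=1/d'-y$. Optimality gives $z\geq0$ and $(1-4\delta)\langle d',z\rangle\geq\langle d(y),z\rangle$. By Lemma~\ref{growth},
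$$
\log|H_g(y)|\leq1+\log H(1/d')-\langle d(y),1/d'-y\rangle\leq1+W(d(y))+\langle d(y),y\rangle.\qedhere
$$
\end{proof}

\section{Schur functions and a Gaussian integral}\label{gauss}

Theorem~\ref{master} evaluates the derivatives at $I$, whereas $H$ is defined at $Z_0=I+\Gamma$. We now absorb this shift into the Gaussian integral.

We use standard facts on symmetric functions from \cite[Chapter I]{Mac}. For a partition $\nu$ with $\ell(\nu)$ parts, let $\hk(\nu)$ be the product of its hook lengths, and let $(\beta)_\nu=\prod_{(i,j)\in\nu}(\beta+j-i)$. Put $a_\nu=(\alpha)_\nu/\hk(\nu)\neq0$. If $B$ has spectral radius less than $1$, then $\det(I-B)^{-\alpha}=\sum_\nu a_\nu s_\nu(B)$, where $s_\nu$ is the Schur function of the eigenvalues. The next lemma removes the partitions with more than $k$ parts.

\begin{lemma}\label{rows}
There are holomorphic functions $\cE_\nu$ on $\{\|B\|_1<k/200\}$, with $|\cE_\nu|\leq3^{-k}$, such that
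$$
\det(I-B)^{-\alpha}=\sum_{\ell(\nu)\leq k}a_\nu s_\nu(B)\bigl(1+\cE_\nu(B)\bigr),
$$
locally uniformly on the subset where the spectral radius of $B$ is less than $1$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(\mu)>k$, and let $\lambda$ be $\mu$ with its first column removed. Expanding the dual Jacobi--Trudi determinant along its first row gives
\begin{equation}\label{column}
s_\mu=\sum_{i\geq0}(-1)^ie_{\ell+i}\sum_\nu s_\nu,
\end{equation}
where $\lambda/\nu$ runs over the horizontal strips of size $i$. Since $\ell>\alpha$,
$$
\Bigl|\frac{a_\mu}{a_\lambda}\Bigr|=\prod_{r=1}^\ell\frac{|\alpha+\mu_r-r|}{\ell+\mu_r-r}\leq\prod_{r=1}^\ell\frac{\ell}{\ell-r+1}\leq e^\ell.
$$
For $x\geq-\ell$ we have $|\alpha+x|\leq2\ell+x$, and therefore $|a_\lambda/a_\nu|\leq s_\lambda(1^{2\ell})/s_\nu(1^{2\ell})$. By Pieri's rule, for fixed $\nu$, $\ell$ and $i$, these ratios sum to at most $\binom{2\ell+i-1}i\leq2^{2\ell+i}$.

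Call a formal series $f=\sum c_\mu s_\mu$ \emph{dominated} if $|c_\mu|\leq|a_\mu|$ for all $\mu$. Since $\sum_{\ell=1}^qe^\ell2^{\ell+q}\leq20^q$, applying \eqref{column} to a dominated series yields
$$
f=\sum_{\ell(\mu)\leq k}c_\mu s_\mu+\sum_{q>k}20^qe_qf_q,
$$
where each $f_q$ is dominated. Iterate, starting from $\sum a_\mu s_\mu$. This gives the claimed identity as formal series, with
$$
\cE_\nu=\sum_{r\geq1}\ \sum_{q_1,\ldots,q_r>k}c_{\nu,q_1,\ldots,q_r}\prod_{i=1}^r20^{q_i}e_{q_i},\qquad|c_{\nu,q_1,\ldots,q_r}|\leq1.
$$
If $\|B\|_1<k/200$ and $q>k$, then $20^q|e_q(B)|\leq(20\|B\|_1)^q/q!\leq3^{-q}$. Hence $|\cE_\nu|\leq3^{-k}$. The whole series converges absolutely by Cauchy's identity, because $0<a_\nu\leq s_\nu(1^{k+1})$ when $\ell(\nu)\leq k$.
\end{proof}

Let $\phi$ range over the complex $m\times k$ matrices, and let $d\phi$ be Lebesgue measure divided by $\pi^{mk}$. Put $y_j(\phi)=\|\phi^*v_j\|^2$, and for $\ell(\nu)\leq k$ put
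$$
w_\nu(\phi)=\frac{a_\nu}{(k)_\nu}s_\nu(\phi^*\Gamma\phi)\geq0,\qquad w=\sum_{\ell(\nu)\leq k}w_\nu.
$$
Recall that a complex Wishart matrix $X$ with Laplace transform $\det(I+S)^{-\beta}$ satisfies $\EE\,s_\nu(BX)=(\beta)_\nu s_\nu(B)$; see \cite{James} and \cite[Chapter XI]{FK}. In particular, with $B=\Gamma^{1/2}Z^{-1}\Gamma^{1/2}$,
$$
\int e^{-\tr Z\phi\phi^*}w_\nu(\phi)\,d\phi=\det(Z)^{-k}a_\nu s_\nu(B).
$$
On $\Omega$ we have $\|B\|_1\leq\tr\Gamma(\re Z)^{-1}<k/200$. So $g_\nu(Z)=3^k\cE_\nu(B)$ is holomorphic on $\Omega$ and bounded by $1$. Near $Z_0$, apply Lemma~\ref{rows} to
$$
\det(Z-\Gamma)^{-\alpha}=\det(Z)^{-k}\det(Z)^{-\theta}\det(I-B)^{-\alpha}
$$
and differentiate. By Theorem~\ref{master} we obtain the exact formula
\begin{equation}\label{formula}
\per_\alpha(A)=\sum_{\ell(\nu)\leq k}\int e^{-\tr Z_0\phi\phi^*}w_\nu(\phi)\bigl(H+3^{-k}H_{g_\nu}\bigr)(y(\phi))\,d\phi.
\end{equation}

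\begin{lemma}\label{psh}
The smooth function $\omega(\phi)=\log w(\phi)-\tr\Gamma\phi\phi^*$ is plurisubharmonic, and $e^\omega$ has polynomial growth.
\end{lemma}

\begin{proof}
Let $G$ be a standard complex Gaussian $k\times k$ matrix. Reweighting by $|\det G|^{2\theta}$ makes $GG^*$ a Wishart matrix with parameter $\alpha$, and preserves the invariance under $G\mapsto GU$ for unitary $U$. For a $k\times k$ matrix $\Phi$, expand $e^{\tr\Phi^*G}=\sum_\nu s_\nu(\Phi^*G)/\hk(\nu)$. Schur orthogonality then gives
$$
\frac{\EE\,|\det G|^{2\theta}|e^{\tr\Phi^*G}|^2}{\EE\,|\det G|^{2\theta}}=\sum_{\ell(\nu)\leq k}\frac{(\alpha)_\nu s_\nu(\Phi^*\Phi)}{\hk(\nu)^2s_\nu(1^k)}=\sum_{\ell(\nu)\leq k}\frac{a_\nu}{(k)_\nu}s_\nu(\Phi^*\Phi).
$$
Completing the square shows that, up to an additive constant,
$$
\omega(\phi)=u\bigl((\phi^*\Gamma\phi)^{1/2}\bigr),\qquad\text{where }u(\Phi)=\log\EE\,|\det(G+\Phi)|^{2\theta}.
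$$
This gives the growth bound.

The function $u$ is plurisubharmonic, being the logarithm of an average of functions with plurisubharmonic logarithm. It is also invariant under multiplication by unitary matrices. By the maximum principle, $u(Q\Phi)\leq u(\Phi)$ for every square contraction $Q$. By polar decomposition, $u((\phi^*\Gamma\phi)^{1/2})$ is therefore the maximum of $u(Q\Gamma^{1/2}\phi)$ over the $k\times m$ contractions $Q$. Hence it is plurisubharmonic.
\end{proof}

By Lemmas~\ref{envelope}~(1) and~\ref{psh}, there is a probability measure $\mathbb P$ with density proportional to
$$
e^{-\tr Z_0\phi\phi^*}w(\phi)e^{L(y(\phi))}=e^{-\|\phi\|_2^2+\omega(\phi)+L(y(\phi))}.
$$
We estimate it with the Morrey--Kohn--H\"ormander identity \cite{Ho}. Let $\xi$ be a compactly supported vector field on $\CC^N$, and let $U$ and $t$ be smooth near its support, with $U$ real. Denote derivatives in $\zeta_a$ and $\bar\zeta_a$ by the subscripts $a$ and $\bar a$. Then
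\begin{equation}\label{bochner}
\begin{split}
\int\Bigl(2\re\sum_a\xi^at_a-|t|^2\Bigr)e^{-U}&\leq\int\Bigl|\sum_a(\xi^a_a-\xi^aU_a)\Bigr|^2e^{-U}\\
&=\int\sum_{a,a'}\Bigl(U_{a\bar a'}\xi^a\overline{\xi^{a'}}+\xi^a_{\bar a'}\overline{\xi^{a'}_{\bar a}}\Bigr)e^{-U}.
\end{split}
\end{equation}
The equality is the cited identity, and the inequality follows from one integration by parts. We pass from \eqref{bochner} to tail bounds through trace moments, as Huang and Tropp \cite{HT} do for Poincar\'e inequalities.

\begin{lemma}\label{tail}
With $\mathbb P$-probability at least $9/10$, the point $d=d(y(\phi))$ lies in the interior of $\cC_3$.
\end{lemma}

\begin{proof}
Let
$$
K=\varepsilon Z_0^{1/2}\Lambda^{-1}Z_0^{1/2}\preceq I,\qquad s_j=v_j^*\Lambda^{-1}v_j,\qquad r_j=s_j/y_j\geq d_js_j.
$$
We prove that
\begin{equation}\label{moments}
\EE\tr K^{2p}\leq n(3/100)^{2p}\quad\text{and}\quad\EE(kr_j)^{2p+2}\leq12^{2p+2}.
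\end{equation}
The lemma then follows from Markov's inequality and a union bound, since $d$ is an interior point when $\|K\|<1/3$ and $kr_j<100/3$ for all $j$.

We may assume that $L$ is smooth, at the cost of replacing the constant $2$ in Lemma~\ref{envelope}~(1) by $3$. Indeed, average $L(y+z)$ over small $z\geq0$. The functions $\log d_j$ are Lipschitz, so the stated properties of the gradient and Hessian persist, and \eqref{moments} passes to the limit.

Fix $j$. Let $h=h(d)$ be either the matrix $Z_0^{-1/2}K^p$ or the column $s_j^p\Lambda^{-1}v_j$. Put $h_i=\partial h/\partial y_i$ and
$$
\cS=\|\Lambda^{1/2}h\|_2^2,\qquad\cD=\sum_id_i^{-2}\|\Lambda^{1/2}h_i\|_2^2,\qquad\cD'=\sum_i\Bigl\|\Lambda^{1/2}d_i\frac{\partial h}{\partial d_i}\Bigr\|_2^2.
$$
The chain rule and the bound on $\nabla^2L$ give $\cD\leq9\cD'$. We claim that $\cD'\leq4p^2(\delta/\varepsilon)\cS$.

In the first case $\cS=\varepsilon\tr K^{2p-1}$. Put $u_i=\sqrt{d_i}Z_0^{-1/2}v_i$, so that $u_i^*Ku_i\leq\varepsilon\delta$ and $\sum_iu_iu_i^*\preceq I$. Then
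$$
d_i\frac{\partial K^p}{\partial d_i}=\varepsilon^{-1}\sum_{l=1}^pK^lu_iu_i^*K^{p+1-l}.
$$
By log-convexity of moments, $(u_i^*K^{2l-1}u_i)(u_i^*K^{2p+2-2l}u_i)\leq\varepsilon\delta\,u_i^*K^{2p}u_i$. Hence $\cD'\leq p^2\delta\tr K^{2p}\leq p^2(\delta/\varepsilon)\cS$.

In the second case $\cS=s_j^{2p+1}$. The numbers $c_i=d_i\,\partial s_j/\partial d_i=d_i|v_i^*\Lambda^{-1}v_j|^2$ satisfy $c_i\leq\delta s_j$ and $\sum_ic_i\leq s_j/\varepsilon$. The $i$th term of $\cD'$ is at most $(p+1)^2s_j^{2p}\delta c_i$, and the claim follows. In both cases we conclude that
\begin{equation}\label{DS}
\cD/\varepsilon\leq k\cS/4.
\end{equation}

Let $\beta\geq0$ and $0\leq q\leq k/4$. Write $\phi_a$ for the $a$th column of $\phi$, and put $z_{ia}=v_i^*\phi_a$, so that $y_i=\sum_a|z_{ia}|^2$. For each $a\leq k$ and each column $x$ of $h$, apply \eqref{bochner} with
$$
U=\|\phi\|_2^2-\omega-L+q\log y_j,\qquad t=\beta z_{ja}\overline{v_j^*x}/y_j,
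$$
and with $\xi$ equal to $x$ in the variables $\phi_a$ and zero in the others. The Hessian of $-\omega$ contributes a nonpositive term by Lemma~\ref{psh}, and we discard it. After that, cutoffs at infinity and near $y_j=0$ can be removed, because $h$ and the $h_i$ are bounded and $q+1<k$.

We sum over $a$ and $x$, and bound the integrands. We use $y_i\leq1/d_i$ and $M\preceq\Lambda/\varepsilon$, and we write $R=\|h^*v_j\|^2/y_j$. Since $I-M=\Lambda-\Gamma$, the remaining Hessian terms sum to at most
$$
k\tr h^*(I-M)h+3\sum_id_i^2y_i\|h^*v_i\|^2+q(k-1)R\leq(k+3/\varepsilon)\cS-k\tr h^*\Gamma h+q(k-1)R.
$$
The terms containing derivatives of $\xi$ sum to
$$
\sum_{i,l,a}z_{ia}\overline{z_{la}}\,v_l^*h_ih_l^*v_i\leq\sum_{i,l}\frac{\sqrt{d_l}\,\|h_i^*v_l\|}{d_i}\cdot\frac{\sqrt{d_i}\,\|h_l^*v_i\|}{d_l}\leq\sum_i\frac{\tr h_i^*Mh_i}{d_i^2}\leq\cD/\varepsilon.
$$
On the left of \eqref{bochner}, the terms $|t|^2$ sum to $\beta^2R$. The derivatives of $t$ along $\xi$ sum to $\beta(k-1)R$ plus a term whose absolute value is at most
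$$
\beta y_j^{-1/2}\sum_iy_i^{1/2}\|h^*v_i\|\,\|h_i^*v_j\|\leq\beta(\tr h^*Mh)^{1/2}(r_j\cD)^{1/2}\leq\beta(r_j\cS\cD/\varepsilon)^{1/2}.
$$
With \eqref{DS} and $3/\varepsilon\leq k/2$, we arrive at
\begin{equation}\label{key}
\EE\,y_j^{-q}\Bigl(k\tr h^*\Gamma h+\bigl((2\beta-q)(k-1)-\beta^2\bigr)R\Bigr)\leq\EE\,y_j^{-q}\bigl(2k+\beta\sqrt{kr_j}\bigr)\cS.
\end{equation}

For the first choice of $h$, take $\beta=q=0$. By Lemma~\ref{sets}, $\Gamma\succeq100\varepsilon(Z_0-\Lambda)\succeq100\varepsilon Z_0-\Lambda$. So \eqref{key} gives
$$
100\,\EE\tr K^{2p}\leq3\,\EE\tr K^{2p-1}.
$$
For the second choice, take $\beta=k$ and $q=2p+1$. The coefficient of $R$ is at least $k^2/2$, and $\sqrt{kr_j}\leq1+kr_j/4$. So \eqref{key} gives
$$
\EE(kr_j)^{q+1}\leq12\,\EE(kr_j)^q.
$$
H\"older's inequality now yields \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Lemma~\ref{envelope}, we have $H=e^L$ on the event in Lemma~\ref{tail}, and everywhere $|H|\leq e^{1+L}$ and $|H_{g_\nu}|\leq e^{1+L}$. The weights $w_\nu$ are nonnegative and sum to $w$. Hence \eqref{formula} gives
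$$
\per_\alpha(A)\geq\Bigl(\frac9{10}-\frac e{10}-\frac e{3^k}\Bigr)\int e^{-\tr Z_0\phi\phi^*}w(\phi)e^{L(y(\phi))}\,d\phi>0.\qedhere
$$
\end{proof}

\end{document}
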